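\documentclass{amsart}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Zip}{\Z[1/p]}
\newcommand{\Qpb}{\bar{\Q}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\bom}{\bar{\omega}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\length}{length}
\renewcommand{\div}{\operatorname{div}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Quadratic Chabauty from the slope of a chord]{Quadratic Chabauty for integral points: a proof from the slope of a chord}
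\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Balakrishnan, Besser and M\"uller on $p$-integral points of odd degree hyperelliptic curves whose Mordell--Weil rank equals the genus. The double integral formula at $p$ and the finiteness of the contributions away from $p$ are both deduced from one differential equation, satisfied by the slope of a chord. The proof uses the formal properties of Coleman integration. It needs no $p$-adic Arakelov theory, no regular models, and no earlier construction of $p$-adic heights.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The method of Chabauty~\cite{Cha} and Coleman~\cite{Col} confines the rational points of a curve of genus $g$ to the zeros of a $p$-adic abelian integral, provided that the Jacobian has Mordell--Weil rank less than $g$. Kim~\cite{Kim,BKK} showed that on certain elliptic curves of rank one a double integral does the same for integral points. Balakrishnan and Besser~\cite{BB15} explained this by recognizing the double integral as a local $p$-adic height. With M\"uller~\cite{BBM} they carried the argument over to hyperelliptic curves, under the name of quadratic Chabauty.

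The purpose of this note is to give a simpler proof of their theorem. Let $f\in\Z[x]$ be separable of degree $2g+1\ge3$, and assume that there is no prime modulo which $f$ is a square. Put
\[
 \UU=\Spec\Z[x,y]/(y^2-f(x)).
\]
Let $U$ be the generic fiber of $\UU$, let $X=U\cup\{\infty\}$ be its smooth completion, and let $J$ be the Jacobian of $X$. Fix a prime $p$.

\begin{theorem}[{\cite[Theorem~1.1]{BBM}}]\label{introthm}
Suppose that $J(\Q)$ has rank $g$. Then some nonconstant Coleman function $\rho$ on $U\otimes\Q_p$ maps $\UU(\Zip)$ into a finite set $T$. When $p$ is a prime of good reduction, one can compute $T$ effectively, and one can compute $\rho$ effectively from a basis of $J(\Q)\otimes\Q$.
\end{theorem}

We also prove the refined form \cite[Theorem~3.1]{BBM}, as Theorem~\ref{mainthm} below. The constant $s$ that occurs in it turns out to be half the logarithm of the leading coefficient of $f$.

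The original proof starts from the height pairing of Coleman and Gross~\cite{CG}. It finds the contribution at $p$ from the curvature of the Green function of $p$-adic Arakelov theory~\cite{Bes}, and the other contributions from intersection theory and the dualizing sheaf on a desingularized model. Balakrishnan and Dogra~\cite{BD} gave a second proof, for monic $f$ and good reduction at $p$, through Selmer varieties and Nekov\'a\v r's heights. The later simplifications of quadratic Chabauty for rational points rest on the Poincar\'e torsor~\cite{EL} or again on $p$-adic Arakelov theory~\cite{BMS}. Gajovi\'c and M\"uller~\cite{GM} found a much simpler method for even degree and square leading coefficient, which Leonhardt and L\"udtke generalized~\cite{LL}. It needs at least two points at infinity, so it does not apply here.

We keep the outline of \cite{BB15,BBM}: a sum of local terms is a quadratic form on $J(\Q)$, and the terms away from $p$ take finitely many values on integral points. What changes is the local theory. For points $P=(x_1,y_1)$ and $Q=(x_2,y_2)$ of $U$ let
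\[
 m(P,Q)=\frac{y_1+y_2}{x_1-x_2}
\]
be the slope of the chord joining $P$ to $(x_2,-y_2)$. As a function of $P$ it satisfies the Riccati equation
\begin{equation}\label{riccati}
 2y_1\frac{dm}{dx_1}+m^2=\frac{f(x_2)-f(x_1)-f'(x_1)(x_2-x_1)}{(x_2-x_1)^2}=:k(x_1,x_2),
\end{equation}
whose right hand side is a polynomial with integer coefficients. At $p$, this equation produces a closed form on $U\times U$ minus the diagonal. A primitive of that form is the local pairing, and its finite part on the diagonal is the double integral. At a prime $q\ne p$, the same equation shows that two nearby integral points have the same self-intersection on the singular Weierstrass model.

Several ingredients are old. The closedness of the form is the classical interchange of argument and parameter, and our forms of the second kind are, up to normalization, those of Weierstrass and Baker~\cite{Bak,BEL}. Besser~\cite{Bes} treated the Green function as a Coleman function of two variables, and the hyperelliptic involution is used to split it in~\cite{BB12}. The treatment of common support by leading coefficients is due to Gross~\cite[\S5]{Gro}, and rational intersection numbers on normal surfaces are due to Mumford~\cite{Mum}. Lemmas~\ref{abel} and~\ref{cartier} are known, and we include their short proofs. Our contribution is the derivation of both local statements from~\eqref{riccati}.

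As in \cite{BBM}, Coleman functions are understood in Vologodsky's sense, and good reduction is needed only for evaluating integrals. Sections~\ref{sec:local} and~\ref{sec:integral} construct $\rho$ and $T$, and Section~\ref{sec:comp} computes them. Section~\ref{sec:infinity} checks that our double integral is exactly that of~\cite{BBM} and that $\rho$ is nonconstant. We end by finding $T$ by hand for the genus~2 example of that paper.

\section{The pairing at $p$ as a Coleman integral}\label{sec:local}

In this section we construct the local pairing at $p$ and show that its restriction to the diagonal is a double integral (Theorem~\ref{green}). We begin with notation that is used throughout.

Write $f=\sum a_nx^n$ and $a=a_{2g+1}$. Let $w$ be the hyperelliptic involution and let $\omega_i=x^i\,dx/2y$. The form $\omega_0$ has no zeros or poles on $U$, and $\omega_i$ has order $2g-2-2i$ at $\infty$. We call a local parameter $t$ at $Q\in U$ \emph{normalized} if $dt=\omega_0$ at $Q$. At $\infty$ the normalized parameter is $z=-y/(ax^{g+1})$. For a rational function $\varphi\neq0$, let $\varphi[Q]$ be its leading coefficient in a normalized parameter at $Q$. Thus $\varphi[Q]=(d\varphi/\omega_0)(Q)$ at a simple zero $Q\in U$, and $(x-b)[\infty]=1/a$ for any constant $b$. For a divisor $E=\sum n_QQ$ put $\varphi[E]=\prod\varphi[Q]^{n_Q}$. Integrals and pairings are extended from points to divisors by additivity.

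Let $\log$ be the $p$-adic logarithm with $\log p=0$. We use the following properties of Coleman functions and forms on a smooth geometrically connected variety over $K$, where $K$ is finite over $\Q_p$ or equal to $\Qpb$; see \cite[Theorem~B]{Vol} and \cite[\S2]{Bes}.
\begin{itemize}
\item They include the regular functions and forms, and they are stable under sums, products, $d$ and pullback.
\item They are locally analytic and Galois equivariant over $K$. One that vanishes on a disk vanishes identically.
\item A closed Coleman $1$-form has a Coleman primitive, unique up to a constant in $K$. For a unit $u$, one such primitive of $du/u$ is $\log u$.
\end{itemize}
These properties imply Abel's theorem, by the usual trace argument (compare \cite[\S3]{Bes}).

\begin{lemma}\label{abel}
Let $\nu$ be a differential on $X\otimes\Qpb$ with at most simple poles $Q$, of residues $c_Q$, and let $F$ be a Coleman primitive of $\nu$. If $\div\varphi$ avoids the poles of $\nu$, then $F(\div\varphi)=\sum c_Q\log\varphi(Q)$.
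\end{lemma}

\begin{proof}
We may assume that $\varphi$ is nonconstant, and we view it as a map to the $t$-line. The trace of $\nu$ has at most simple poles, and its residue at a point is the sum of the residues above that point. Hence the trace is $dL$, where $L(t)=\sum c_Q\log(t-\varphi(Q))$. Since $\sum c_Q=0$, this is a Coleman function on $\PP^1$ minus the points $\varphi(Q)$, with $L(\infty)=0$.

Let $Y\to\PP^1$ be a Galois closure of $\varphi$, and let $\pi_j\colon Y\to X$ run through the maps over $\PP^1$. The Coleman function $\sum_jF\circ\pi_j-L(t)$ has differential zero, so it is constant. Compare its values at points above $0$ and $\infty$.
\end{proof}

In particular, the functions $f_i(P)=\int_\infty^P\omega_i$, for $0\le i<g$, induce homomorphisms $J(\Q)\to\Q_p$.

We turn to the slope. With $f[x_1,x_2]=(f(x_1)-f(x_2))/(x_1-x_2)\in\Z[x_1,x_2]$ we have
\begin{equation}\label{slope}
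 m=\frac{y_1+y_2}{x_1-x_2}=\frac{f[x_1,x_2]}{y_1-y_2}.
\end{equation}
So $m$ is regular on $U\times U$ outside the diagonal $\Delta$. Since $2y$ and $f'(x)$ have no common zero on $U$, the function $1/m$ is regular near $\Delta$ and vanishes on it. Equation~\eqref{riccati} is the sum of
\[
 2y_1\frac{dm}{dx_1}=\frac{f'(x_1)(x_1-x_2)-2y_1(y_1+y_2)}{(x_1-x_2)^2}
 \quad\text{and}\quad m^2=\frac{(y_1+y_2)^2}{(x_1-x_2)^2}.
\]
Dividing it by $m^2$ shows that $1/m(\cdot,Q)$ is a normalized parameter at $Q$.

Write $\eta(P)$ and $\eta(Q)$ for the two pullbacks to $U\times U$ of a form $\eta$ on $U$. Put
\[
 \theta=m\cdot\bigl(\omega_0(P)-\omega_0(Q)\bigr),\qquad k_1=k(x_1,x_2),\qquad k_2=k(x_2,x_1).
\]
As $m$ is antisymmetric, \eqref{riccati} gives $dm=(k_1-m^2)\,\omega_0(P)-(k_2-m^2)\,\omega_0(Q)$. Therefore
\begin{align}
 d\theta&=(k_2-k_1)\,\omega_0(P)\wedge\omega_0(Q),\label{dtheta}\\
 \theta+\frac{dm}{m}&=\frac{k_1\,\omega_0(P)-k_2\,\omega_0(Q)}{m}.\label{finitepart}
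\end{align}
Now $k_1=\sum_{i,j\ge0}(i+1)a_{i+j+2}\,x_1^ix_2^j$, so $k_2-k_1=\sum_{i,j\ge0}(j-i)a_{i+j+2}\,x_1^ix_2^j$. In each nonzero term the smaller of $i$ and $j$ is less than $g$. We group the terms by this smaller index, setting
\begin{equation}\label{bom}
 \bom_i=\sum_{j>i}(i-j)\,a_{i+j+2}\,\omega_j,\qquad F_i(P)=\frac12\int_{wP}^P\bom_i\qquad(0\le i<g).
\end{equation}
Here $F_i$ is the Coleman primitive of $\bom_i$ on $U$ that is odd under $w$. Then \eqref{dtheta} reads $d\theta=\sum_i\bigl(\bom_i(P)\wedge\omega_i(Q)+\bom_i(Q)\wedge\omega_i(P)\bigr)$. In other words, the Coleman form
\begin{equation}\label{Omega}
 \Omega=\theta-\sum_{i=0}^{g-1}\bigl(F_i(P)\,\omega_i(Q)+F_i(Q)\,\omega_i(P)\bigr)
\end{equation}
on $U\times U-\Delta$ is closed.

\begin{theorem}\label{green}
There is a symmetric, Galois equivariant function $G$ on $X(\Qpb)\times X(\Qpb)$, with values in $\Qpb$ and with $G(\infty,\cdot)=0$, which has the following properties.
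\begin{enumerate}
\item[(i)] $G(\div\varphi,Q)=\log\varphi[Q]-\log\varphi[\infty]$ for all $\varphi\in\Qpb(X)^\times$ and all $Q$.
\item[(ii)] The function $\tau(P)=G(P,P)$ is the Coleman function on $U\otimes\Q_p$ determined by
\begin{equation}\label{tau}
 d\tau=-2\sum_{i=0}^{g-1}F_i\,\omega_i,\qquad \tau(b,0)=\tfrac12\log\bigl(af'(b)\bigr)\ \text{ if } f(b)=0.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Let $G$ be a primitive of $\Omega$ on $U\times U-\Delta$, over $\Q_p$. Since $\Omega$ is symmetric, $G(P,Q)-G(Q,P)$ is a constant equal to its own negative. So $G$ is symmetric. The sum in \eqref{Omega} changes sign under $P\mapsto wP$, while $\theta+(w\times1)^*\theta=d\log(x_1-x_2)$. We may therefore fix the constant of integration by requiring
\begin{equation}\label{norm}
 G(P,Q)+G(wP,Q)=\log\bigl(a(x_1-x_2)\bigr)\qquad(x_1\ne x_2).
\end{equation}

By \eqref{finitepart}, the closed form $\Omega+dm/m$ extends to the open neighborhood of $\Delta$ on which $1/m$ is regular. Hence so does its primitive $G+\log m$. We define $\tau(P)=G(P,P)$ to be the value of this extension at $(P,P)$. Pulling $\Omega+dm/m$ back to $\Delta$ gives the formula for $d\tau$. Finally, we set $G=0$ when either argument is $\infty$.

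It suffices to prove (i) for $Q\in U$. The function $G(\cdot,Q)$ on $U-\{Q\}$ is a primitive of
\[
 \nu_Q=m(\cdot,Q)\,\omega_0-\sum_iF_i(Q)\,\omega_i .
\]
The poles of this form are simple and lie at $Q$ and $\infty$, with residues $1$ and $-1$. So Lemma~\ref{abel} gives (i) when $\div\varphi$ avoids $Q$ and $\infty$. For $\varphi=x-b$ with $b\ne x(Q)$, statement (i) is \eqref{norm}. For $\varphi=x-x(Q)$, write down \eqref{norm} for the pair $(Q,Q')$, add $\ord_Q(\varphi)\log m(Q,Q')$ to both sides, and let $Q'$ tend to $Q$. This gives (i) because $1/m(\cdot,Q)$ is normalized. The square of any $\varphi$ lies in the group generated by functions of these three kinds, so (i) holds in general.

Taking $\varphi=x-b$ and $Q=(b,0)$ in (i) gives $2\tau(Q)=\log(af'(b))$, which completes the proof of (ii).
\end{proof}

\section{Consequences for $p$-integral points}\label{sec:integral}

We now combine $G$ with local pairings at the other primes.

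\begin{theorem}\label{mainthm}
Suppose that $J(\Q)$ has rank $g$. Then either a nontrivial linear combination of the $f_i$ vanishes on $X(\Q)$, or there are $\alpha_{ij}\in\Q_p$ for which
\[
 \rho=\tau-\sum_{i\le j}\alpha_{ij}f_if_j
\]
has the following properties.
\begin{enumerate}
\item If $P\in\UU(\Zip)$ has nonsingular reduction modulo every prime $q\ne p$, then $\rho(P)=s$, where $s=\frac12\log a$. In particular $s=0$ for monic $f$.
\item The set $\rho(\UU(\Zip))$ lies in an effectively computable finite set $T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $i_q$ be the pairings of Proposition~\ref{away} below. For divisors $D$ and $E$ of degree zero, defined over $\Q$, put
\[
 h(D,E)=G(D,E)-\sum_{q\ne p}i_q(D,E)\log q\ \in\Q_p.
\]
This is symmetric and bilinear. For $\varphi\in\Q(X)^\times$ the number $\varphi[E]$ lies in $\Q^\times$, so
\[
 h(\div\varphi,E)=\log\varphi[E]-\sum_{q\ne p}v_q(\varphi[E])\log q=0 .
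\]
Thus $h$ is a pairing on $J(\Q)$.

If the $f_i$ are linearly dependent on $J(\Q)$, we are in the first case. Otherwise they form a basis of $\Hom(J(\Q),\Q_p)$, so $h(D,D)=\sum_{i\le j}\alpha_{ij}f_i(D)f_j(D)$ for suitable $\alpha_{ij}$. Take $D=P-\infty$ with $P\in\UU(\Zip)$, and write $\lambda_q(P)=i_q(P,P)$. By Proposition~\ref{away}(iii),
\begin{equation}\label{rhovalue}
 \rho(P)=\tfrac12\log a+\sum_{q\ne p}\lambda_q(P)\log q .
\end{equation}
Part (iv) of the proposition now gives (1).

The integer $\delta=2\Res(f,f')\neq0$ lies in the ideal $(2y,f'(x))$ of $\OO(\UU)$. By parts (iv) and (v), the function $\lambda_q$ on $\UU(\Z_q)$ therefore vanishes if $q\nmid\delta$, and in general it depends only on the point modulo $q^{v_q(\delta)+1}$. So the set
\begin{equation}\label{T}
 T=\Bigl\{\tfrac12\log a+\sum_{q\mid\delta,\ q\ne p}\lambda_q(P_q)\log q\ :\ P_q\in\UU(\Z_q)\Bigr\}
\end{equation}
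is finite and contains $\rho(\UU(\Zip))$. It is computed in Section~\ref{sec:comp}.
\end{proof}

Fix a prime $q$, and extend $v_q$ to $\bar\Q_q$. Let $\XX$ be the double cover of $\PP^1_{\Z_q}$ obtained by gluing $\UU\otimes\Z_q$ to the chart
\begin{equation}\label{chart}
 \tilde y^2=\tilde f(\tilde x):=\tilde x^{2g+2}f(1/\tilde x),\qquad \tilde x=1/x,\quad\tilde y=y/x^{g+1}.
\end{equation}
Its special fiber $\XX_q$ is integral, because $f$ is not a square modulo $q$. So $\XX$ is regular in codimension one. Being locally a hypersurface, it is normal.

Each point of $X(\bar\Q_q)$ specializes to a closed point of $\XX_q$. Given a closed point $\xi$ and a divisor $D$ over $\Q_q$, we call $\varphi\in\Q_q(X)^\times$ an \emph{equation for $D$ at $\xi$} if it has order zero along $\XX_q$ and no point of $\div\varphi-D$ specializes to $\xi$. By normality, two such equations differ by a unit of $\OO_{\XX,\xi}$.

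For $P=(x_1,y_1)\in\UU(\Z_q)$ put
\[
 e(P)=\min\{v_q(2y_1),\,v_q(f'(x_1))\}.
\]
This is zero exactly when $P$ has nonsingular reduction.

\begin{proposition}\label{away}
There are symmetric bilinear pairings $i_q$, with values in $\Q$, on the divisors of the curves $X\otimes\Q_q$ such that the following hold. Here $P,P'\in\UU(\Z_q)$.
\begin{enumerate}
\item[(i)] $i_q(\div\varphi,E)=v_q(\varphi[E])-\ord_{\XX_q}(\varphi)\deg E$.
\item[(ii)] If $D$ and $E$ are defined over $\Q$, then $i_q(D,E)=0$ for almost all $q$.
\item[(iii)] $i_q(P,\infty)=0$ and $i_q(\infty,\infty)=\frac12v_q(a)$.
\item[(iv)] If $e(P)=0$, then $i_q(P,P)=0$.
\item[(v)] If $P'\equiv P\pmod{q^{e(P)+1}}$, then $i_q(P',P')=i_q(P,P)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Q\in X(\bar\Q_q)$ specialize to $\xi$. By Lemma~\ref{cartier} below, some positive multiple $ND$ has an equation $\varphi$ at $\xi$. Put
\[
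 i_q(D,Q)=v_q(\varphi[Q])/N,
\]
and extend additively in $Q$. This does not depend on $N$ or $\varphi$, and it is additive in $D$. It is zero if no point of $D$ specializes to $\xi$.

For symmetry it remains to consider distinct prime divisors $D$ and $E$ that specialize to the same point $\xi$. Let $\varphi,\psi\in A=\OO_{\XX,\xi}$ be equations for $ND$ and $NE$. As $A$ is normal, $A/\psi$ has no embedded primes. It is supported on the closure of $E$, so it is a finite free $\Z_q$-module. Multiplication by $\varphi$ on it has determinant $\varphi[E]^N$. Hence $N^2\,i_q(D,E)=\length_{\Z_q}A/(\varphi,\psi)$, which is symmetric.

If $\varphi$ has order $n$ along $\XX_q$, then $q^{-n}\varphi$ is an equation for $\div\varphi$ everywhere. This proves (i). Statement (ii) is clear for disjoint divisors, which stay disjoint modulo almost all $q$. The general case follows from (i) by moving $D$ in its class.

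For (iii), note that $P$ and $\infty$ have different specializations. At that of $\infty$, the function $1/x$ is an equation for $2\infty$, with leading coefficient $a$.

For (iv), let $P=(x_1,y_1)$. If $2y_1$ is a unit, then $P$ and $wP$ have different specializations, so $x-x_1$ is an equation for $P$ at its specialization. If $f'(x_1)$ is a unit, then $x_1$ is a simple root of $f(x)-y_1^2$ modulo $q$, so $y-y_1$ is such an equation. The leading coefficients are the units $2y_1$ and $f'(x_1)$ respectively.

For (v), let $P'=(x_2,y_2)\ne P$. The two numerators in \eqref{slope} are congruent to $2y_1$ and $f'(x_1)$ modulo $q^{e(P)+1}$, and both denominators are divisible by $q^{e(P)+1}$. Hence $\eps=1/m(P,P')$ is a nonzero element of $q\Z_q$. We claim that
\[
 u=1-\eps\,m(\cdot,P')
\]
is an equation for $P-P'$ at the common specialization of $P$ and $P'$. It reduces to $1$ at the generic point of $\XX_q$. Its divisor on $U$ is $Z-P'$, where $Z$ is effective and contains $P$. Moreover $Z+wZ$ is the divisor on $U$ of the polynomial
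\[
 (x-x_2)\cdot u\cdot w^*u=x-x_2-2\eps y_2-\eps^2f[x,x_2].
\]
This polynomial is congruent to $x-x_2$ modulo $q$, so it has exactly one integral root, counted with multiplicity. Thus $Z-P$ contains no point with integral $x$-coordinate, and the claim follows.

Now $u[P']=-\eps$, while \eqref{riccati} gives $u[P]=-\eps\,(k(x_1,x_2)-\eps^{-2})$. By symmetry,
\[
 i_q(P,P)-i_q(P',P')=i_q(P-P',P+P')=v_q\bigl(\eps^2k(x_1,x_2)-1\bigr)=0.\qedhere
\]
\end{proof}

The remaining lemma is a case of the fact that every Weil divisor on a normal arithmetic surface has a Cartier multiple; see \cite[\S3]{MB}.

\begin{lemma}\label{cartier}
For every divisor $D$ over $\Q_q$ and every closed point $\xi\in\XX_q$, some positive multiple of $D$ has an equation at $\xi$.
\end{lemma}

\begin{proof}
Choose a finite extension $K/\Q_q$ such that the open set $B\subset U(K)$ of points not specializing to $\xi$ is nonempty. Choose $R_1,\dots,R_g\in B$ with distinct $x$-coordinates. The derivative of
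\[
 B^g\to J(K),\qquad(R_j')\mapsto\sum_j(R_j'-R_j),
\]
at $(R_j)$ is the invertible Vandermonde matrix $(x(R_j)^i)$. So the image contains a neighborhood of $0$. Since $J(K)$ is profinite, this neighborhood contains the class of $N(D-(\deg D)R_1)$ for some $N>0$. Thus there is $\varphi\in K(X)^\times$ such that $\div\varphi-ND$ is supported in $B$. Take the norm of $\varphi$ down to $\Q_q(X)$ and scale it by a power of $q$.
\end{proof}

\section{Computation of $T$ and $\rho$}\label{sec:comp}

Here we prove the assertions about effectivity. To compute a $p$-adic number means to compute it to any prescribed precision. We make no claim about running time.

\subsection{Computing $T$}
Let $K_0$ be the field of algebraic numbers in $\Q_q$. For divisors over $K_0$ the pairing $i_q$ is computable. Indeed, in the proof of Lemma~\ref{cartier} we may take the $R_j$ algebraic, and take $(R_j')$ where $X^g\to J$ is \'etale. Then the $R_j'$ are algebraic too, so the equation can be found in $K_0(X)$. Whether a given element of this countable field is an equation for a multiple of $D$ at $\xi$ is decided by a finite calculation. Enumerating the field therefore produces one.

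Let $n=v_q(\delta)$, and list the solutions of $y^2\equiv f(x)\pmod{q^{2n+1}}$. At each of them $2y$ or $f'(x)$ has valuation at most $n$. Hensel's lemma, applied in one variable, then gives an algebraic point of $\UU(\Z_q)$ congruent to the solution modulo $q^{n+1}$. These points represent all of $\UU(\Z_q)$ modulo $q^{n+1}$. Evaluating $\lambda_q$ at them for each $q\mid\delta$ gives the set~\eqref{T}. After adjoining $0$, it serves in both cases of Theorem~\ref{mainthm}.

\subsection{Computing $\rho$}
Assume that $X$ has good reduction at $p$. As in \cite{BBM}, we use the fact that single and double Coleman integrals on $X$ can then be computed \cite{BBK,BB12,Bal}; see also \cite{BT,CK} for more general models and ground fields. This gives $f_i$ and $F_i$, and it gives $\tau$ by \eqref{tau}. No integration on the surface is required, since \eqref{norm} implies
\begin{equation}\label{Gformula}
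 2G(P,Q)=\log\bigl(a(x_1-x_2)\bigr)+\int_{wP}^P\nu_Q\qquad(x_1\ne x_2).
\end{equation}

Let $D_1,\dots,D_g$ be divisors giving a basis of $J(\Q)\otimes\Q$. Choose linearly equivalent divisors $D_l'$ whose affine points share no $x$-coordinate with those of the $D_k$. Formula \eqref{Gformula} computes $G(D_k,D_l')$. The terms $i_q(D_k,D_l')$ are computed as above, and they vanish outside a finite set of primes which is explicit from the proof of Proposition~\ref{away}(ii). So we know the numbers $h(D_k,D_l)$.

If the matrix $(f_i(D_k))$ is invertible, which can be certified at finite precision, a linear system gives the $\alpha_{ij}$. Otherwise we take for $\rho$ a nontrivial combination of the $f_i$ that vanishes on the $D_k$. It is read off from a nonzero minor of maximal size. In this degenerate case the linear algebra over $\Q_p$ takes the rank of the matrix as known, as it implicitly does in~\cite{BBM}.

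\section{The expansion of $\tau$ at infinity}\label{sec:infinity}

In \cite[Theorem~2.2]{BBM} the double integral is written with a dual basis of an isotropic subspace, and it is normalized by its constant term at $\infty$. We verify directly that \eqref{tau} defines the same function. The cup product is $[\eta]\cup[\eta']=\Res_\infty(\eta'\int\eta)$, and $\int_{\vartheta_0}$ denotes the primitive whose expansion in $z$ and $\log z$ has constant term zero.

\begin{proposition}\label{compare}
The classes $[\bom_i]$ span an isotropic subspace, and $[\bom_i]\cup[\omega_j]=\delta_{ij}$ for $0\le i,j<g$. The function $\tau-g\log x$ extends analytically to $\infty$, with value $\log a$. Consequently
\[
 \tau=-2\int_{\vartheta_0}\Bigl(\sum_{i=0}^{g-1}\omega_i\int_{\vartheta_0}\bom_i\Bigr)-(g-1)\log a .
\]
\end{proposition}

\begin{proof}
We have $d(y/x^{i+1})=\sum_{j\in\Z}(j-i)a_{i+j+2}\,\omega_j$. So the differential of the odd function $H_i=F_i+y/x^{i+1}$ involves only the $\omega_j$ with $j<i$. Hence $H_i$ extends to $\infty$ and vanishes there to order at least $2g-2i+1$. For $j\le2g-1-i$ it follows that
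\[
 \Res_\infty(F_i\,\omega_j)=-\tfrac12\Res_\infty(x^{j-i-1}dx)=\delta_{ij}.
\]
This proves duality. It also proves isotropy, since for $l\ge i$ the form $\bom_l$ involves only the $\omega_j$ with $i<j\le2g-1-i$.

Define $\tilde m$ and $\tilde\theta$ like $m$ and $\theta$, but in the chart \eqref{chart}. Then
\[
 \Omega=\tilde\theta+\tfrac12\,d\log(x_1x_2)-\sum_i\bigl(H_i(P)\,\omega_i(Q)+H_i(Q)\,\omega_i(P)\bigr),
\]
because both sides are symmetric and on both the coefficient of $\omega_0(P)$ is
\[
 \frac{y_1+y_2(x_1/x_2)^g}{x_1-x_2}-\sum_iH_i(Q)\,x_1^i .
\]
Identity \eqref{finitepart} holds for any separable polynomial, in particular for $\tilde f$. So $H=G+\log\tilde m-\frac12\log(x_1x_2)$ extends to a neighborhood of $(\infty,\infty)$. By \eqref{norm},
\[
 H(P,Q)+H(wP,Q)=\log\bigl(a\,\tilde f[\tilde x_1,\tilde x_2]\bigr).
\]
As $\tilde f'(0)=a$, we get $H(\infty,\infty)=\log a$. On the diagonal $m/\tilde m=-x^{g-1}$, so $\tau(P)=H(P,P)+g\log x(P)$. This is the second assertion.

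Since $x[\infty]=1/a$, the constant term of $\tau$ is $(1-g)\log a$. That of $F_i$ is zero, because $F_i$ and $z$ are odd. The formula follows.
\end{proof}

\begin{remark}
Any other isotropic complement to the holomorphic forms has dual basis $\bom_i+\sum_jc_{ij}\omega_j$ with $(c_{ij})$ symmetric. Using it replaces $\tau$ by $\tau-\sum_{i,j} c_{ij}f_if_j$, a change that is absorbed by the $\alpha_{ij}$. So Theorem~\ref{mainthm} holds for every choice of complement allowed in~\cite{BBM}.
\end{remark}

\begin{remark}
By Proposition~\ref{compare}, the function $\tau-\sum\alpha_{ij}f_if_j$ has a logarithmic singularity at $\infty$. A nontrivial combination of the $f_i$ has nonzero differential. In either case $\rho$ is nonconstant, hence nonconstant on every disk. This completes the proof of Theorem~\ref{introthm}.
\end{remark}

\section{An example}\label{sec:example}

Let $f=x^3(x-1)^2+1$, as in \cite[\S7.2]{BBM}, and let $p$ be odd. We have $f'=x^2(x-1)(5x-3)$ and $\delta=2\cdot53\cdot61$.

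For $q=53$ or $61$, a point with singular reduction would have $x\equiv3/5\pmod q$. Then $f(x)\equiv f(3/5)=53\cdot61/5^5\pmod{q^2}$, so $f(x)$ is not a square. Hence $\lambda_q=0$.

For $q=2$, every point of $\UU(\Z_2)$ has $y$ odd and $f'(x)$ even, so $e(P)=1$. The congruence $y^2\equiv1\pmod8$ excludes $x\equiv3\pmod4$. By Proposition~\ref{away}(v) and invariance under $w$, it suffices to treat the three points below. The last row uses $f-(x+1)^2=x(x-2)(x^3+x+1)$.
\[
\begin{array}{c|c|c|c|c}
 P & N & \text{equation $\varphi$ for $NP$} & \varphi[P] & \lambda_2(P)\\ \hline
 (0,1) & 3 & y-1 & 4 & 2/3\\
 (1,1) & 2 & y-1 & 2 & 1/2\\
 (2,3) & 3 & (y-x-1)^3/(y-1) & 22^3/2 & 2/3
\end{array}
\]
Thus \eqref{T} gives $T=\{\frac12\log2,\ \frac23\log2\}$. The three values of $\rho$ given by \eqref{rhovalue} agree with those found in \cite{BBM} for $p=11$. The set obtained there from a regular model also contains $0$, which the calculation above shows can be omitted.

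\end{document}
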